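\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand\codim{\operatorname{codim}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Sp{\operatorname{Sp}}
\newcommand\SO{\operatorname{SO}}
\newcommand\IG{\operatorname{IG}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\frn{\mathfrak{n}}
\newcommand\mo{\mathcal{O}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}

\begin{document}
\title[Horn's problem for the cup product]
{Horn's problem for the cup product on symplectic and orthogonal Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper we determine which products of Schubert classes vanish in the ordinary cohomology ring of a symplectic or orthogonal Grassmannian. We give a deterministic polynomial time algorithm for all of these varieties. For $\Sp(2n)$ and $\SO(2n+1)$ we also give a necessary and sufficient system of inequalities. Both results rest on a study of the orbits of a parabolic subgroup in the tangent space.

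Belkale and Kumar \cite[\S1.3, Problem (B)]{BK2} ask for a characterization of the nonvanishing structure constants of $H^*(G/P)$, both for the cup product and for the deformed product $\odot_0$. They answer the question for $\odot_0$ when $G$ is $\Sp(2n)$ or $\SO(2n+1)$ and $P$ is maximal, and they leave the cup product aside. The cup product is harder because the unipotent radical of $P$, which plays no part for $\odot_0$, has to be taken into account.

Let $V$ be an $N$-dimensional complex vector space with a nondegenerate symplectic or symmetric form, and let $G=\Sp(V)$ or $\SO(V)$. Let $X$ be the variety of $r$-dimensional isotropic subspaces of $V$. (If the form is symmetric and $N=2r$, take one of the two components.) The Schubert cells $\Phi_I\subset X$ are indexed by $r$-element subsets $I$ of $[N]:=\{1,\dots,N\}$ which are disjoint from
$$\bar I:=\{N+1-a: a\in I\}.$$
Given $I^1,\dots,I^s$, let $\delta(I^1,\dots,I^s)$ be the codimension in $G^s$ of the set of $(g_1,\dots,g_s)$ for which $\bigcap_j g_j\Phi_{I^j}\neq\emptyset$. By Kleiman's theorem \cite{Kleiman},
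$$\prod_{j=1}^s[\bar\Phi_{I^j}]\neq 0\in H^*(X)\iff \delta(I^1,\dots,I^s)=0.$$

\subsection{The vanishing problem}
Our first main theorem is proved in Section \ref{algorithm}.

\begin{theorem}\label{main1}
There is a deterministic algorithm which computes $\delta(I^1,\dots,I^s)$ in time polynomial in $s$ and $N$. In particular, the vanishing of $\prod_j[\bar\Phi_{I^j}]$ can be decided in polynomial time on every symplectic, odd orthogonal and even orthogonal Grassmannian.
\end{theorem}

For ordinary Grassmannians, the vanishing of Littlewood--Richardson coefficients is decidable in polynomial time by the saturation theorem \cite{KT} and linear programming \cite{DM,MNS}. There are only finitely many exceptional flag varieties. So we obtain the following.

\begin{corollary}
The vanishing of the Schubert structure constants of $H^*(G/P)$, for $G$ simple and $P$ a maximal parabolic subgroup, is decidable in deterministic time polynomial in the rank of $G$.
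\end{corollary}

\subsection{The inequalities}\label{ineq}
Let $W$ be a vector space of dimension $N-r$ and let $M\subset W$ be a subspace of dimension $r$. For a filtration $0=F_0\subset F_1\subset\cdots\subset F_N=W$ and a subspace $Z\subset W$, put
$$J_F(Z):=\{a\in[N]: Z\cap F_a\neq Z\cap F_{a-1}\}.$$
We call $F_\bullet$ a {\it flag of type $I$} if $J_F(W)=[N]\setminus\bar I$ and $J_F(M)=I$. The flags of type $I$ form one orbit under the stabilizer of $M$ in $\GL(W)$, so it makes sense to speak of a general one.

A {\it chain} is a triple $c=(S\subset S'\subset R)$ of subspaces of $W$ with $S'\subset M$. Write $d=\dim S$ and $e=\dim S'$. In the symplectic case, define
\begin{align*}
u(c)&:=\binom{e+1}{2}+d(\dim R-e),\\
u_F(c)&:=|\{(a,b)\in J_F(S')^2: a\leq b,\ a+b\leq N\}|\\
&\qquad+|\{(a,b)\in J_F(S)\times (J_F(R)\setminus J_F(S')): a+b\leq N\}|.
\end{align*}
In the orthogonal case, replace $\binom{e+1}{2}$ by $\binom{e}{2}$ and $a\leq b$ by $a<b$. Our second main theorem is proved in Section \ref{horn}.

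\begin{theorem}\label{main2}
Let $G=\Sp(2n)$ or $\SO(2n+1)$, and let $F^1_\bullet,\dots,F^s_\bullet$ be general flags of types $I^1,\dots,I^s$ on $W$. Then
$$\delta(I^1,\dots,I^s)=\max_c\Bigl(\sum_{j=1}^s u_{F^j}(c)-u(c)\Bigr),$$
where $c$ runs over all chains. In particular, $\prod_j[\bar\Phi_{I^j}]\neq0$ if and only if
\begin{equation}\label{hornineq}
\sum_{j=1}^s u_{F^j}(c)\leq u(c)\quad\text{for every chain } c.
\end{equation}
\end{theorem}

The inequality \eqref{hornineq} depends only on the sets $J_{F^j}(S)$, $J_{F^j}(S')$ and $J_{F^j}(R)$, so the system is finite. No bilinear form appears in it: which sets occur is a question about the general linear group.

\subsection{Earlier work and scope}
For ordinary Grassmannians, Horn's problem was solved by Klyachko \cite{Kl} and Knutson--Tao \cite{KT}. Belkale \cite{B} gave a proof by tangent spaces, close to Schofield's work on quivers \cite{S}. Purbhoo and Sottile \cite{PS} solved the problem for cominuscule varieties. Among the varieties $X$ above, this covers the quadrics and the Grassmannians of maximal isotropic subspaces. For general $X$, necessary inequalities are given in \cite{BK1}, and Pieri rules in \cite{BKT}. For all classical flag varieties, Pak and Robichaux \cite{PR1,PR2} studied the complexity of the vanishing problem and gave a {\it randomized} polynomial time test, based on the tangent space criterion of \cite{P}.

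The idea of examining the orbit of a general vector in an intersection of tangent spaces comes from \cite{S,B,PS}. The algorithm changes one parameter at a time as long as a certain sequence of ranks increases. This follows Geelen's algorithm for matchings \cite{G}. What has to be proved here is that such a search cannot stop too early (Theorem \ref{local}).

Our results have two limitations. We do not treat general parabolic subgroups, and the inequalities \eqref{hornineq} are indexed by the positions of chains rather than by cup products on smaller flag varieties. Thus Theorem \ref{main2} is not a recursion in Horn's original sense. We also make no claim about the saturation conjecture for tensor products.

\section{Notation and Preliminaries}

Choose a basis $e_1,\dots,e_N$ of $V$ in which the form is antidiagonal, as in \cite[\S2]{BK2}. Let $E_a$ be the span of $e_1,\dots,e_a$, and let $B\subset G$ be the Borel subgroup fixing $E_\bullet$. Then $\Phi_I$ is the $B$-orbit of $M_I:=\operatorname{span}\{e_a:a\in I\}$. Note that $M_I^\perp$ is spanned by the $e_b$ with $b\notin\bar I$.

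We write $x\cdot y$ for the symmetric product in the symplectic case and for the exterior product in the orthogonal case. The form identifies $\Lie G$ with $V\cdot V$. The nilradical of $\Lie B$ is then $\sum_{a+b\leq N}E_a\cdot E_b$.

\subsection{The tangent space}
Fix a coordinate subspace $M\in X$, with stabilizer $P\subset G$. Put
$$W:=M^\perp,\qquad V_0:=W/M,\qquad m:=\dim V_0=N-2r.$$
Split $W=M\oplus V_0$ by the coordinates. The cotangent space of $X$ at $M$ is the nilradical $\frn=M\cdot W$ of $\Lie P$. So the tangent space $T=\frn^*$ consists of the bilinear forms $v$ on $M\times W$ whose restriction to $M\times M$ is symmetric (in the symplectic case) or alternating (in the orthogonal case).

Let $K=\Sp(V_0)$ or $\SO(V_0)$. Three connected groups $A_1\subset A_0\subset A$ act on $\frn$ and $T$:
\begin{align*}
A&:=\{g\in\GL(W): gM=M\},\\
A_0&:=\{g\in A: g \text{ acts on } V_0 \text{ by an element of } K\},\\
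A_1&:=\{g\in A: g \text{ acts trivially on } V_0\}.
\end{align*}
The group $P$ acts on $T$ through its image in $\GL(W)$, which is $A_0$.

\subsection{Schubert conditions}
Fix $I^1,\dots,I^s$. For each $j$, choose a signed permutation matrix $w_j\in G$ with $w_jM_{I^j}=M$. In Sections 2--\ref{algorithm} we put $F^j_a:=w_jE_a\cap W$. This is a flag of type $I^j$, and it induces a complete isotropic flag on $V_0$. The conormal space of $w_j\Phi_{I^j}$ at $M$ is
\begin{equation}\label{conormal}
N_j:=\frn\cap\sum_{a+b\leq N}F^j_a\cdot F^j_b,
\end{equation}
and its tangent space is $T_j:=N_j^\perp\subset T$.

Let $B_j\subset A$ be the stabilizer of $F^j_\bullet$. It is connected and it preserves $N_j$ and $T_j$. It maps onto the Borel subgroup of $\GL(V_0)$ which fixes the induced flag. Let $C_j\subset K$ be the Borel subgroup of $K$ which fixes that flag.

For $a=(a_1,\dots,a_s)\in A^s$, put
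$$H(a):=\bigcap_{j=1}^s a_jT_j=\Bigl(\sum_{j=1}^s a_jN_j\Bigr)^\perp.$$
Let $h$ be the minimum of $\dim H(a)$ on $A^s$, and let $h_0$ be its minimum on $A_0^s$. Each minimum is attained on a dense open set. The following lemma is standard (cf. \cite{P,BK1}).

\begin{lemma}\label{defect}
$\delta(I^1,\dots,I^s)=\sum_j\dim N_j-\dim T+h_0$.
\end{lemma}

\begin{proof}
Consider the variety of $(x,g_1,\dots,g_s)\in X\times G^s$ with $x\in g_j\Phi_{I^j}$ for all $j$. It is smooth and irreducible, of dimension $s\dim G+\dim T-\sum_j\dim N_j$. Its part over $x=M$ is $\prod_jPw_jB$. At the point $(M,(p_jw_jb_j)_j)$, the differential of the projection to $G^s$ has kernel $\bigcap_jp_jT_j$. By $G$-equivariance and generic smoothness, the general nonempty fiber of this projection has dimension $h_0$.
\end{proof}

\section{Orbits and strata in the tangent space}

\subsection{The chain of a tangent vector}
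To $v\in T$ we attach the chain $c(v)=(S\subset S'\subset R)$ given by
\begin{align*}
S&=\{x\in M: v(x,W)=0\},\\
S'&=\{x\in M: v(x,M)=0\},\\
R&=\{w\in W: v(M,w)=0\}.
\end{align*}
Clearly $R\cap M=S'$. Put $\pi(v):=(R+M)/M\subset V_0$. Let $\mo_{d,e}$ be the set of $v$ with $\dim S=d$ and $\dim S'=e$. For any chain $c$, define
$$U(c):=S'\cdot S'+S\cdot R\subset\frn.$$

\begin{lemma}\label{orbits}
Assume that $\mo_{d,e}$ is nonempty, and put $k=m-e+d$.
\begin{enumerate}
\item $\pi$ maps $\mo_{d,e}$ onto $\Gr(k,V_0)$, and $A_1$ acts transitively on each fiber.
\item $\mo_{d,e}$ is an $A$-orbit. The $A_0$-orbits in it are the inverse images of the $K$-orbits in $\Gr(k,V_0)$.
\item For $v\in\mo_{d,e}$, the annihilator of $T_v\mo_{d,e}$ in $\frn$ is $U(c(v))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a complement $Z$ of $S'$ in $M$. Since $v$ is nondegenerate on $Z$, there is a complement $W_0$ of $M$ in $W$ with $v(Z,W_0)=0$. Then $v$ is determined by its restrictions to $Z\times Z$ and to $S'\times W_0$.

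The second restriction has left kernel $S$. Its right kernel $R_0$ satisfies $R=S'\oplus R_0$. Identifying $W_0$ with $V_0$, we get $R_0=\pi(v)$, and the pairing becomes an isomorphism $S'/S\simeq(V_0/\pi(v))^*$. In particular, $\dim\pi(v)=k$.

Suppose that $v'\in\mo_{d,e}$ has $\pi(v')=\pi(v)$, and make the same choices for $v'$. Some element of $\GL(M)$ matches the two spaces $Z$ isometrically, the two spaces $S$, and the two isomorphisms just described. Extend it to $W$ by matching the two complements $W_0$ over the identity of $V_0$. This element of $A_1$ takes $v$ to $v'$. Since $A$ is transitive on $\Gr(k,V_0)$, Parts (1) and (2) follow.

For Part (3), let $\xi\in\Lie A$, so that $\xi M\subset M$. For $x,x'\in S'$, the form $v$ kills $\xi x\cdot x'+x\cdot\xi x'$. For $x\in S$ and $w\in R$, it kills $\xi x\cdot w+x\cdot\xi w$. Hence $U(c(v))$ annihilates $T_v\mo_{d,e}$.

It remains to compare dimensions. The forms on $M$ with an $e$-dimensional radical have codimension $\dim(S'\cdot S')$. Given such a form, the pairing $S'\times V_0\to\mathbb C$ is arbitrary, and it has a $d$-dimensional left kernel in codimension $dk$. So
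$$\codim\mo_{d,e}=\dim(S'\cdot S')+dk=\dim U(c(v)).\qedhere$$
\end{proof}

\begin{lemma}\label{count}
For any chain $c$ and any $g\in A$, we have $\dim U(c)=u(c)$ and $\dim(gN_j\cap U(c))=u_{gF^j}(c)$.
\end{lemma}

\begin{proof}
Choose a basis $\{f_a\}_{a\notin\bar I^j}$ of $W$ adapted both to the flag $gF^j_\bullet$ and to the chain $c$. The space $\sum_{a+b\leq N}gF^j_a\cdot gF^j_b$ is spanned by the monomials $f_a\cdot f_b$ with $a+b\leq N$. The space $U(c)$ is spanned by the monomials for which either $f_a,f_b\in S'$, or $f_a\in S$ and $f_b\in R$. Since $U(c)\subset\frn$, the lemma follows from \eqref{conormal} by counting monomials.
\end{proof}

\subsection{Finiteness}
Let $\Omega_{d,e}$ be the variety of chains with
$$\dim S=d,\qquad \dim S'=e,\qquad R\cap M=S',\qquad \dim R=m+d.$$
It is a single $A$-orbit, and $c$ defines an $A$-equivariant map $\mo_{d,e}\to\Omega_{d,e}$.

\begin{lemma}\label{finite}
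The group $B_j$ has finitely many orbits in $\Omega_{d,e}$, and $C_j$ has finitely many orbits in $\Gr(k,V_0)$. In particular, $A_0$ has finitely many orbits in $T$.
\end{lemma}

\begin{proof}
The identity component of the fixed group of an involution of a connected reductive group has finitely many orbits in the full flag variety \cite{Sp}. Let $Q$ be a subgroup of a parabolic subgroup $P'$. Suppose that $Q$ contains the unipotent radical of $P'$, and that its image in the Levi quotient contains such an identity component. Then $Q$ also has finitely many orbits in the full flag variety. Indeed, $P'$ has finitely many orbits there, and each of them, modulo the unipotent radical, is the flag variety of the Levi quotient.

Now let $Q\subset A$ be the stabilizer of a point of $\Omega_{d,e}$. It has the above form in $\GL(W)$, with $P'$ the stabilizer of $S\subset S'\subset M+R$. The involution is given by the decomposition
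$$(M+R)/S'=M/S'\oplus R/S'.$$
The $B_j$-orbits in $A/Q$ correspond to the $Q$-orbits in $A/B_j$, which is a subvariety of the flag variety of $W$. This proves the first assertion.

By Witt's theorem, $K$ has finitely many orbits in $\Gr(k,V_0)$. The stabilizer of a subspace $L$ has the above form in $K$, with $P'$ the stabilizer of $D=L\cap L^\perp$. The involution is given by $D^\perp/D=L/D\oplus L^\perp/D$. This proves the second assertion. The last one follows from Lemma \ref{orbits} (2).
\end{proof}

\subsection{A smooth stratification of $T_j$}
The spaces $T_j$ need not meet the orbits in smooth varieties. We therefore cut them further.

\begin{defi}\label{strata}
A {\rm coarse stratum} of $T_j$ is a nonempty set
$$Z=\{v\in T_j\cap\mo_{d,e}: c(v)\in\Omega\},$$
where $\Omega$ is a $B_j$-orbit in $\Omega_{d,e}$. A {\rm fine stratum} is a nonempty set $Y=Z\cap\pi^{-1}(\Gamma)$, where $Z$ is a coarse stratum and $\Gamma$ is a $C_j$-orbit in $\Gr(k,V_0)$.
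\end{defi}

\begin{lemma}\label{smooth}
\begin{enumerate}
\item A coarse stratum $Z$ is smooth and irreducible. The map $\pi$ makes it a homogeneous fiber bundle over a Schubert cell of the flag induced by $F^j_\bullet$ on $V_0$.
\item A fine stratum is smooth and lies in a single $A_0$-orbit.
\end{enumerate}
There are finitely many strata of each kind.
\end{lemma}

\begin{proof}
The set $Z$ is $B_j$-stable, so it is a homogeneous bundle over $\Omega$. Its fiber over $(S\subset S'\subset R)$ is an open subset of the linear space
$$\{v\in T_j: v(S,W)=v(S',M)=v(M,R)=0\}.$$
Hence $Z$ is smooth and irreducible. Its image under $\pi$ is a single $B_j$-orbit, that is, a Schubert cell. By equivariance, $\pi$ is a smooth morphism from $Z$ onto this cell.

A $C_j$-orbit $\Gamma$ which meets the cell is a smooth subvariety of it. So $Z\cap\pi^{-1}(\Gamma)$ is smooth. It lies in one $A_0$-orbit by Lemma \ref{orbits} (2). Finiteness is Lemma \ref{finite}.
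\end{proof}

\section{The inequalities for $\Sp(2n)$ and $\SO(2n+1)$}\label{horn}

In this section $G=\Sp(2n)$ or $\SO(2n+1)$. We recall the transversality theorem of Belkale and Kumar \cite[Theorems 2 and 3]{BK2}.

\begin{theorem}\label{BKproper}
Let $V_0$ carry a nondegenerate form which is symplectic, or symmetric with $\dim V_0$ odd. Then Schubert cells in $\Gr(k,V_0)$ defined by general isotropic flags intersect properly.
\end{theorem}

(The case $2k>\dim V_0$ follows from the case $2k\leq\dim V_0$ by taking orthogonal complements.)

\subsection{Forgetting the form}

\begin{proposition}\label{forget}
$h_0=h$.
\end{proposition}

\begin{proof}
Clearly $h_0\geq h$. Fix an orbit $\mo=\mo_{d,e}$ and coarse strata $Z_j\subset T_j\cap\mo$, with Schubert cells $\Sigma_j=\pi(Z_j)$. Put
$$\epsilon:=\dim\mo-\sum_j\codim_\mo Z_j.$$
We claim that $\bigcap_ja_jZ_j$ is empty or has dimension at most $\epsilon$, for general $a\in A_0^s$.

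Write $a_j=g_jk_j$ with $g_j\in A_1$ and $k_j\in K$. Take the $k_j$ general, so that $\Sigma:=\bigcap_jk_j\Sigma_j$ is a proper intersection by Theorem \ref{BKproper}. Consider
$$\mathcal Z:=\{(g,v)\in A_1^s\times\mo: v\in g_jk_jZ_j\ \text{for all } j\}.$$
It projects to $\pi^{-1}(\Sigma)$, which has dimension at most $\dim\mo-\sum_j\codim\Sigma_j$. By Lemmas \ref{orbits} (1) and \ref{smooth} (1), each fiber of this projection has codimension $\sum_j(\codim_\mo Z_j-\codim\Sigma_j)$ in $A_1^s$. Thus $\dim\mathcal Z\leq s\dim A_1+\epsilon$, and the claim follows.

Now choose $a\in A_0^s$ for which the claim holds for all the finitely many choices of $\mo$ and $Z_j$. For one of these choices, $\bigcap_ja_jZ_j$ is dense in $H(a)$. This intersection is then nonempty and proper, and $h_0\leq\epsilon$.

Since $A$ is transitive on $\mo$, the variety
$$\{(a',v)\in A^s\times\mo: v\in a'_jZ_j\ \text{for all } j\}$$
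has pure dimension $s\dim A+\epsilon$. Its fiber over $a$ is nonempty of dimension $\epsilon$, so it dominates $A^s$. For general $a'\in A^s$, therefore, $H(a')$ contains a variety of dimension at least $\epsilon$. Hence $h\geq\epsilon\geq h_0$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
Let $a\in A^s$ be general, so that the $a_jF^j_\bullet$ are general flags of types $I^j$. By Lemma \ref{defect} and Proposition \ref{forget},
\begin{equation}\label{kernel}
\delta(I^1,\dots,I^s)=\sum_j\dim N_j-\dim T+\dim H(a).
\end{equation}
The right side is the dimension of the kernel of the sum map $\bigoplus_ja_jN_j\to\frn$. For any chain $c$, this kernel contains the kernel of $\bigoplus_j(a_jN_j\cap U(c))\to U(c)$. By Lemma \ref{count}, we get
$$\delta(I^1,\dots,I^s)\geq\sum_ju_{a_jF^j}(c)-u(c).$$

We now find a chain for which equality holds. Let $\mo$ be the $A$-orbit which meets $H(a)$ in a dense open subset. Choose $v$ in this subset, and put $c=c(v)$ and $U=U(c)$. By Lemma \ref{orbits} (3),
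$$H(a)\subset T_v\mo=U^\perp.$$
Let $Z_j$ be the coarse stratum of $T_j$ containing $a_j^{-1}v$. Since $a$ is general, Kleiman's theorem in the homogeneous space $\mo$ shows that the $a_jZ_j$ meet transversally at $v$. The subspaces $a_jT_j\cap U^\perp$ contain the tangent spaces $T_v(a_jZ_j)$, so they too are transverse in $U^\perp$. The $j$-th of them has codimension $\dim N_j-\dim(a_jN_j\cap U)$, and their intersection is $H(a)$. Therefore
$$\dim H(a)=\dim T-\dim U-\sum_j\bigl(\dim N_j-\dim(a_jN_j\cap U)\bigr).$$
Together with \eqref{kernel} and Lemma \ref{count}, this is the required equality. \qed

\section{A local criterion and the algorithm}\label{algorithm}

In this section $G$ is any of $\Sp(2n)$, $\SO(2n+1)$ and $\SO(2n)$. We do not use Theorem \ref{BKproper}, which fails for $\SO(2n)$. By Lemma \ref{defect}, our task is to find an explicit $a\in A_0^s$ with $\dim H(a)=h_0$.

\subsection{Parameters and ranks}
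A {\it parameter} is a tuple $z=((g_j,q_j,\xi_j)_{1\leq j\leq s},y)$ of real points
$$g_j\in\operatorname{End}(M),\quad q_j\in\Hom(V_0,M),\quad \xi_j\in\Lie K,\quad y\in T.$$
We regard $z$ as a list of coordinates in the standard bases of these spaces. It is {\it admissible} if all the $g_j$ and $1-\xi_j$ are invertible. In that case, put
$$a_j:=\begin{pmatrix}g_j&q_j\\0&(1+\xi_j)(1-\xi_j)^{-1}\end{pmatrix}\in A_0.$$
The Cayley transform is an open immersion. So the partial derivatives of $a_j$ span the tangent space of $A_0$ at every admissible parameter.

Let $v=v(z)$ be the orthogonal projection of $y$ onto $H(a)$, for the standard scalar product on the real points of $T$. Define
\begin{align*}
\rho_1(z)&:=\dim\sum_ja_jN_j=\dim T-\dim H(a),\\
\rho_2(z)&:=\dim A_0v,\\
\rho_3(z)&:=\sum_j\Bigl(\dim B_j\,c(a_j^{-1}v)+\dim C_j\,\pi(a_j^{-1}v)\Bigr).
\end{align*}
We order the triples $\rho=(\rho_1,\rho_2,\rho_3)$ lexicographically. The dimension of an orbit is the rank of the infinitesimal action. Thus, for an integral parameter $z$, the triple $\rho(z)$ is computed by linear algebra over $\mathbb Q$, in time polynomial in the length of $z$.

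\begin{lemma}\label{line}
There is an absolute constant $C$ with the following property. Let $z$ be admissible, and let $z(t)$, $t\in\mathbb R$, be obtained from $z$ by replacing one coordinate by $t$.
\begin{enumerate}
\item For all but at most $sN^C$ values of $t$, the parameter $z(t)$ is admissible and $\rho(z(t))$ has one and the same value $\rho^*$.
\item $\rho(z(t_0))\leq\rho^*$ whenever $z(t_0)$ is admissible.
\item If equality holds in {\rm(2)}, then $v(t)$ is analytic near $t_0$. Moreover, for each $j$, the vector $a_j(t)^{-1}v(t)$ stays in one fine stratum of $T_j$ for $t$ near $t_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrices $a_j(t)^{\pm1}$ have entries in $\mathbb R(t)$, with numerators and a common denominator of degree $O(N)$. We proceed in three stages.
\begin{itemize}
\item From the images under the $a_j$ of bases of the $N_j$, choose a basis of $\sum_ja_jN_j$ over $\mathbb R(t)$. Let $\Xi$ be the matrix with these rows. Then
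$$v=y-\Xi^{\mathsf T}(\Xi\,\Xi^{\mathsf T})^{-1}\Xi\,y.$$
\item Choose nonzero minors of maximal size in $v$, in $v|_{M\times M}$, and in the map $\Lie A_0\to T$, $\eta\mapsto\eta v$. Cramer's rule gives bases and equations for $S$, $S'$, $R$ and $\pi(v)$.
\item Choose nonzero minors of maximal size in the $2s$ infinitesimal actions which define $\rho_3$.
\end{itemize}
Every determinant used here has size $O(N^2)$, so each stage multiplies the degrees by at most a fixed power of $N$. In all, we use $O(s)$ nonzero minors and denominators, each of degree $N^{O(1)}$. Away from their zeros, all the ranks take their generic values. This proves (1).

For (2) and (3) we use the following fact. If a group acts with finitely many orbits, then the orbit dimension along a continuous curve is lower semicontinuous. Where it is locally constant, the curve stays locally in one orbit. This holds because an orbit is not contained in the closure of another orbit of the same or smaller dimension.

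We have $\rho_1(z(t_0))\leq\rho_1^*$. If equality holds, then $H(a(t))$ has constant dimension near $t_0$, so $v(t)$ is analytic there. Hence $\rho_2(z(t_0))\leq\rho_2^*$.

If equality holds again, then by Lemma \ref{finite} the vector $v(t)$ stays in one $A_0$-orbit. So $c(a_j^{-1}v)$ and $\pi(a_j^{-1}v)$ are analytic curves in fixed varieties $\Omega_{d,e}$ and $\Gr(k,V_0)$. Each summand of $\rho_3$ is then lower semicontinuous at $t_0$, and $\rho_3(z(t_0))\leq\rho_3^*$.

If equality holds once more, each summand is constant near $t_0$. By Lemma \ref{finite}, the two curves stay in one $B_j$-orbit and one $C_j$-orbit respectively. Since $a_j^{-1}v\in T_j$, this proves (3).
\end{proof}

\subsection{Local maxima are global}
Put $D:=sN^C$. Call an admissible parameter $z$ {\it stationary} if $\rho$ cannot be increased by replacing one coordinate of $z$ by an element of $\{0,1,\dots,D\}$, keeping admissibility.

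\begin{theorem}\label{local}
If $z$ is stationary, then $\dim H(a)=h_0$.
\end{theorem}

\begin{proof}
Consider any coordinate line through $z$. By Lemma \ref{line} (1), some $t\in\{0,\dots,D\}$ has $\rho(z(t))=\rho^*$. Stationarity and Lemma \ref{line} (2) give $\rho(z)=\rho^*$. So Lemma \ref{line} (3) applies at $z$, along every coordinate line.

Let $\mo=A_0v$. Let $Y_j$ be the translate by $a_j$ of the fine stratum of $T_j$ containing $a_j^{-1}v$. By Lemma \ref{smooth} (2), $Y_j$ is a smooth subvariety of $\mo$ through $v$, and $Y_j\subset a_jT_j$.

First vary a coordinate of $y$. The $a_j$ do not move, and $v(t)$ stays in every $Y_j$. The velocities obtained in this way span $H(a)$. Hence
\begin{equation}\label{tangent}
H(a)\subset\bigcap_jT_vY_j.
\end{equation}

Next vary a coordinate of $(g_j,q_j,\xi_j)$, and put $\eta=\dot a_ja_j^{-1}\in\Lie A_0$. The curve $v(t)$ stays in $Y_i$ for $i\neq j$, and in $a_j(t)a_j^{-1}Y_j$. Its velocity $\dot v\in T_v\mo$ therefore satisfies
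$$\dot v\in T_vY_i\quad(i\neq j),\qquad \dot v-\eta v\in T_vY_j.$$
These elements $\eta$ span $\Lie A_0$, so the vectors $\eta v$ span $T_v\mo$. Since $j$ is arbitrary, the map
$$T_v\mo\longrightarrow\bigoplus_jT_v\mo/T_vY_j$$
is surjective. In other words, the $Y_j$ meet transversally at $v$.

A transverse intersection survives small perturbations. So, for all $b\in A_0^s$ near the identity in the complex topology, $\bigcap_jb_jY_j$ contains a manifold of dimension $\dim\bigcap_jT_vY_j$. This manifold lies in $H(ba)$. By \eqref{tangent},
$$\dim H(ba)\geq\dim H(a)$$
for all such $b$. These $b$ are Zariski dense in $A_0^s$, so $h_0\geq\dim H(a)$. The opposite inequality holds by the definition of $h_0$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
The algorithm is as follows.
\begin{enumerate}
\item Start with $g_j=1$, $q_j=0$, $\xi_j=0$ and $y=0$.
\item Try each coordinate of $z$ and each value in $\{0,\dots,D\}$. If some replacement is admissible and increases $\rho$, make it and repeat this step.
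\item When there is no such replacement, return $\sum_j\dim N_j-\rho_1(z)$.
\end{enumerate}
The final parameter is stationary. By Theorem \ref{local} and Lemma \ref{defect}, the output is $\delta(I^1,\dots,I^s)$.

The triple $\rho$ takes at most $(N^2+1)^2(2sN^2+1)$ values, which bounds the number of replacements. Each search for a replacement needs $O(sN^2D)$ evaluations of $\rho$. The coordinates of $z$ always lie in $\{0,\dots,D\}$, so each evaluation takes polynomial time. \qed

\section{Special cases and an example}

Let $G=\Sp(2n)$ or $\SO(2n+1)$, and let the flags $F^j_\bullet$ be general, as in Theorem \ref{main2}.

If $R\supset M$, a chain amounts to a two-step flag in $M$ together with a subspace of $V_0$. The positions which occur are then governed by ordinary Schubert calculus on a two-step flag variety and on a Grassmannian.

For the Lagrangian Grassmannian, $W=M$. The chain found in the proof of Theorem \ref{main2} has $S=S'=R$. We recover the theorem of Purbhoo and Sottile \cite{PS} in this case, whose inequalities are indexed by nonzero products on the Grassmannians $\Gr(e,M)$.

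In general, the chain depends on the unipotent part of the flags. Here is an example. Take $X=\IG(4,10)$, of dimension $18$, and
$$I^1=I^2=\{4,5,9,10\},\qquad I^3=I^4=\{6,7,8,9\}.$$
The codimensions are $5,5,4,4$, which add up to $18$.

The planes $M_1=F^1_5\cap M$ and $M_2=F^2_5\cap M$ are complementary in $M$. The plane $R_0=F^3_1+F^4_1$ is a complement of $M$ in $W$. The three-dimensional spaces $F^1_5$ and $F^2_5$ contain vectors $w_1+x_2$ and $w_2+x_1$ respectively, with $0\neq w_i\in R_0$ and $0\neq x_i\in M_i$. Put
$$S=S'=\operatorname{span}\{x_1,x_2\},\qquad R=S\oplus R_0.$$
Then $u(c)=3+4=7$.

On the other hand, the conormal space for $F^1_\bullet$ contains the elements $x_1\cdot x_1$ and $x_1\cdot(w_1+x_2)$ of $U(c)$, and similarly for $F^2_\bullet$. For $j=3,4$, the conormal space contains $S\cdot F^j_1$. Hence $\sum_ju_{F^j}(c)\geq8$, and
$$[\bar\Phi_{\{4,5,9,10\}}]^2\,[\bar\Phi_{\{6,7,8,9\}}]^2=0\quad\text{in } H^*(\IG(4,10)).$$

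\end{document}
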